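\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}

\begin{document}
\title{A SHORT PROOF OF THE FUNCTIONAL LIMIT THEOREM FOR OSCILLATING RANDOM WALKS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf\small Abstract}
\medskip
Peign\'e and Vo showed that a centered oscillating random walk on $\mathbb Z$ converges, after rescaling, to a skew Brownian motion. We prove this by reading the walk and its limit off the same Brownian path and checking that their clocks agree to first order. Only second moments are used, and no separate study of tightness or of finite dimensional distributions is needed. The skewness parameter appears directly as $\sigma/(\sigma+\sigma')$, and Wald's identity gives its expression in terms of renewal functions.

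\medskip
\noindent Keywords and phrases: oscillating random walk, invariance principle, skew Brownian motion, Skorokhod embedding, time change

\section{Model and setting}

\subsection{Introduction}

Let $\mu$ and $\mu'$ be probability measures on $\mathbb R$ and let $\alpha\in[0,1]$. For $y\in\mathbb R$, put
\[
\mu_y:=\begin{cases}
\mu&\text{if } y<0,\\
\alpha\mu+(1-\alpha)\mu'&\text{if } y=0,\\
\mu'&\text{if } y>0.
\end{cases}
\]
The oscillating random walk of \textsc{Kemperman} \cite{Kem} is the Markov chain $\mathcal X=(X_k)_{k\geq0}$ which starts at a fixed point $x$ and whose jump from $y$ has law $\mu_y$. We make two assumptions.

\medskip
\noindent{\bf H1} {\it The variances $\sigma^2$ of $\mu$ and $\sigma'^2$ of $\mu'$ are finite and positive.}

\noindent{\bf H2} {\it The measures $\mu$ and $\mu'$ have mean zero.}
\medskip

The scaling limit of $\mathcal X$ is described by the skew Brownian motion $W_\gamma$. This is the continuous Markov process, started at $0$, with transition density
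\begin{equation}\label{kernel}
p_t^\gamma(y,z)=p_t(z-y)+(2\gamma-1)\,\mathrm{sign}(z)\,p_t(|y|+|z|),
\qquad p_t(z)=\frac{e^{-z^2/2t}}{\sqrt{2\pi t}}.
\end{equation}

\textsc{Keilson} and \textsc{Wellner} \cite{KW} studied the limit diffusion, in its natural scale, together with its approximation by nearest neighbour walks. \textsc{Peign\'e} and \textsc{Vo} \cite{PV} proved the invariance principle for strongly aperiodic laws on $\mathbb Z$ with one-sided moments of order $3+\delta$. They use fluctuation theory, Gou\"ezel's operator renewal theorem and limit theorems for conditioned walks. \textsc{Pavlyukevich} and \textsc{Pilipenko} \cite{PP} treat more general lattice walks, perturbed on a finite set, under second moments. Their proof goes through a martingale characterization of Walsh's Brownian motion and the stationary laws of entrance and exit chains. They also observe that the limit is the diffusion of \cite{KW} when the walk is a martingale. A further proof, based on reflection maps and on a representation of Walsh's process by several coupled time changes, is presented by \textsc{Pilipenko} \cite{Pil}. For the local limit theorem, see \cite{EPW}.

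The proofs in \cite{PV,PP,Pil} keep track of what the walk does at its successive passages through or over the origin. Our proof of convergence does not examine these passages. We embed $\mathcal X$ in an ordinary Brownian motion, and the only property of the origin that we then need is that Brownian motion spends little time near it.

The ingredients are classical, and our contribution is only the short argument that combines them. Its pattern is Skorokhod's proof of Donsker's theorem \cite[Section 37]{Bil}, whose extension to martingales is described in \cite{HH}. \textsc{Helland} \cite{He1,He2} derived general criteria for convergence to one dimensional diffusions from the martingale central limit theorem by random time changes. (As we recall it, \cite{He2} includes an application to oscillating walks; we could not consult the text.) The embedding of the simple skew walk in $W_\gamma$ can be found in \cite{Lej}. Closest in method are the papers of \textsc{Ankirchner}, \textsc{Kruse} and \textsc{Urusov} \cite{AKU1,AKU2}, who embed Markov chains in irregular diffusions. There the steps are tuned to the diffusion so as to have a prescribed mean duration. Here the steps are given, and we have to show that the resulting errors of duration are negligible.

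\subsection{Main result}

Extend $k\mapsto X_k$ to $[0,+\infty)$ by linear interpolation. Let $v(y)$ be the variance of $\mu_y$, and set
\[
\varphi(y):=\frac{y}{\sqrt{v(y)}}=\begin{cases}y/\sigma&\text{if }y\leq0,\\ y/\sigma'&\text{if }y\geq0,\end{cases}
\qquad\qquad X^{(n)}(t):=\frac{\varphi(X_{nt})}{\sqrt n},\quad t\in[0,1].
\]

When $\mu$ and $\mu'$ are carried by $\mathbb Z$, the parameter of the limit is expressed in \cite{PV} through the following objects. Let $0=H_0<H_1<\cdots$ be the strict ascending ladder heights of a random walk with step law $\mu$, and $0=H'_0>H'_1>\cdots$ the strict descending ladder heights of a random walk with step law $\mu'$. Under {\bf H1} and {\bf H2}, the means $m:=\E[H_1]$ and $m':=\E[-H'_1]$ are finite \cite[XVIII.5]{Fel}. Put $c:=m/(\sigma\sqrt{2\pi})$, $c':=m'/(\sigma'\sqrt{2\pi})$ and, for $y\in\mathbb Z$,
\begin{equation}\label{renewal}
h_a(y):=\sum_{i\geq0}\PP[H_i<y],\qquad \check h_a(y):=h_a(-y),\qquad h'_d(y):=\sum_{i\geq0}\PP[H'_i>-y].
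\end{equation}
The crossing kernel $\mathcal C$ on $\mathbb Z$ is defined as follows. For $y<0$ (resp.\ $y>0$), $\mathcal C(y,\cdot)$ is the law of the first nonnegative (resp.\ nonpositive) value of $\mathcal X$ started at $y$, and $\mathcal C(0,\cdot):=\mu_0$.

\begin{theo}\label{main}
Suppose that {\bf H1} and {\bf H2} hold, and let $\gamma:=\dfrac{\sigma}{\sigma+\sigma'}$.
\begin{enumerate}
\item[(i)] For every $x$ and $\alpha$, the processes $X^{(n)}$ converge weakly in $C([0,1])$ to $W_\gamma$.
\item[(ii)] If $\mu$ and $\mu'$ are carried by $\mathbb Z$, then $\mathcal C$ has an invariant probability measure, and every such measure $\nu$ satisfies
\[
\gamma=\frac{c'\nu(h'_d)}{c\,\nu(\check h_a)+c'\nu(h'_d)}.
\]
\end{enumerate}
\end{theo}

Three comments are in order.

$\bullet$ The hypotheses of \cite[Theorem 1.1]{PV} imply {\bf H1} and {\bf H2}, so that theorem follows. Assertion (ii) serves only to recover their form of the parameter and plays no role in the proof of (i).

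$\bullet$ The inequalities in \eqref{renewal} are strict. This is the convention required by the tail estimates of \cite[Lemma 2.1]{PV}, through which these functions enter that paper. The definition printed in its introduction has weak inequalities and must be corrected accordingly, as an example at the end of Section \ref{parameter} shows.

$\bullet$ If $\sigma=\sigma'$, the limit is a standard Brownian motion. In particular, when $\mu'$ is the mirror image of $\mu$, the process $|X^{(n)}|$ converges to a reflected Brownian motion.

\subsection{Notations}

Throughout, $B$ is a standard Brownian motion started at $0$, with its usual filtration $(\mathcal F_s)_{s\geq0}$. We write $\underline v:=\min(\sigma^2,\sigma'^2)$ and $\overline v:=\max(\sigma^2,\sigma'^2)$, so that $0<\underline v\leq v\leq\overline v$. Since $\mu_y$ depends only on the sign of $y$, each $\max_y$ below is a maximum of three terms.

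\medskip
{\it Section 2 states two classical facts about Brownian motion. Section 3 constructs the embedding and compares the two clocks. Theorem \ref{main} is deduced in Section 4.}

\section{Auxiliary results for Brownian motion}

\subsection{Skorokhod's embedding}

We apply the following theorem \cite[Theorem 37.6]{Bil} to each of the three laws $\mu_y$.

\begin{lem}\label{sko}
For any centered probability measure $\lambda$ on $\mathbb R$ with finite variance, there is a stopping time $\tau=\tau(B)$ of the natural filtration of $B$ such that $B_\tau$ has law $\lambda$ and $\E[\tau]$ is the variance of $\lambda$.
\end{lem}

We thus fix stopping times $\tau_y$, depending only on the sign of $y$, such that $B_{\tau_y}$ has law $\mu_y$ and $\E[\tau_y]=v(y)$.

\subsection{Skew Brownian motion as a time change}

Recall the construction of $W_\gamma$, $0<\gamma<1$, from its scale function and speed measure (\cite[Section 4.2]{IM}, \cite{HS}; see also \cite{Lej}). Let $a:=\gamma$ on $(-\infty,0)$ and $a:=1-\gamma$ on $[0,+\infty)$. If $\beta$ is a standard Brownian motion, then the process $W$ defined by
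\begin{equation}\label{classical}
W\Big(\int_0^s\frac{du}{a(\beta_u)^2}\Big)=\frac{\beta_s}{a(\beta_s)},\qquad s\geq0,
\end{equation}
has the law of $W_\gamma$.

Take $\kappa:=\sigma+\sigma'$, $\gamma=\sigma/\kappa$ and $\beta_s:=B_{\kappa^2s}/\kappa$. We have $v=\kappa^2a^2$ outside $0$, and the zero set of $B$ is Lebesgue negligible. Hence \eqref{classical} becomes
\begin{equation}\label{clock}
W(A(s))=\varphi(B_s),\qquad\text{where}\quad A(s):=\int_0^s\frac{du}{v(B_u)}.
\end{equation}
From now on, $W$ is this version of $W_\gamma$.

\section{Embedding times and comparison of clocks}

\subsection{On the embedded walk}

Let $T_0:=\inf\{s\geq0: B_s=x\}$, which is a.s.\ finite. For $k\geq0$, define recursively
\[
X_k:=B_{T_k},\qquad B^{k}:=(B_{T_k+u}-B_{T_k})_{u\geq0},\qquad T_{k+1}:=T_k+\tau_{X_k}(B^{k}).
\]
The $T_k$ are finite stopping times. By the strong Markov property, $B^k$ is a standard Brownian motion independent of $\mathcal G_k:=\mathcal F_{T_k}$. Given $\mathcal G_k$, the jump $X_{k+1}-X_k$ therefore has law $\mu_{X_k}$. So $(X_k)_{k\geq0}$ is the oscillating random walk started at $x$, and we work with this realization.

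\subsection{A law of large numbers for the embedding times}

By \eqref{clock}, $\varphi(X_k)=W(A(T_k))$. The point is thus to show that $A(T_k)$ is close to $k$.

\begin{prop}\label{lln}
As $n\to+\infty$, $\ \varepsilon_n:=\dfrac1n\,\displaystyle\max_{0\leq k\leq n}|A(T_k)-k|\to0$ in probability.
\end{prop}

\begin{proof}
Put $M:=n^{1/4}$ and $D_i:=(T_{i+1}-T_i)/v(X_i)$. Then
\[
A(T_k)-k=A(T_0)+\underbrace{\sum_{i<k}(D_i-1)}_{Z_k}
+\underbrace{\sum_{i<k}\int_{T_i}^{T_{i+1}}\Big(\frac1{v(B_s)}-\frac1{v(X_i)}\Big)ds}_{R_k},
\]
and $A(T_0)/n\to0$ a.s.

\medskip
\noindent$\bullet$ {\it Estimate of $Z_k$.} Given $\mathcal G_i$, the variable $D_i$ has the law of $\tau_y/v(y)$ with $y=X_i$, so its conditional mean is $1$. Write $D_i=(D_i\wedge M)+(D_i-M)^+$ and subtract from each part its conditional mean. The first part gives martingale differences bounded by $M$, to which we apply Doob's $L^2$ inequality. For the second part we use the triangle inequality. Since the $\tau_y$ are integrable, this yields
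\begin{equation}\label{Z}
\E\Big[\max_{k\leq n}|Z_k|\Big]\leq2M\sqrt n+2n\max_y\E\Big[\Big(\frac{\tau_y}{v(y)}-M\Big)^+\Big]=o(n).
\end{equation}

\noindent$\bullet$ {\it Estimate of $R_k$.} If $v(B_s)\neq v(X_i)$, then $B_sX_i\leq0$ and hence $|B_s|\leq|B_s-X_i|$. In that case, either $|B_s|\leq M$ or $|B_s-X_i|>M$. Therefore
\[
\underline v\,\max_{k\leq n}|R_k|\leq
\underbrace{\int_0^{T_n}\ind_{\{|B_s|\leq M\}}\,ds}_{I_n}
+\underbrace{\sum_{i<n}\int_{T_i}^{T_{i+1}}\ind_{\{|B_s-X_i|>M\}}\,ds}_{J_n}.
\]
Conditioning the $i$-th term of $J_n$ on $\mathcal G_i$, we get by dominated convergence
\[
\E[J_n]\leq n\max_y\E\Big[\int_0^{\tau_y}\ind_{\{|B_u|>M\}}\,du\Big]=o(n).
\]
Next, $T_n\leq T_0+\overline v\,(n+Z_n)$, so \eqref{Z} gives $\PP[T_n>2\overline vn]\to0$. Moreover $\PP[|B_s|\leq M]\leq M/\sqrt s$, whence
\[
\E\Big[\int_0^{2\overline vn}\ind_{\{|B_s|\leq M\}}\,ds\Big]\leq2M\sqrt{2\overline vn}=o(n).
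\]
Thus $I_n/n$ and $J_n/n$ both tend to $0$ in probability.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Convergence of the paths}

By \eqref{kernel}, the process $W^{(n)}(t):=W(nt)/\sqrt n$ has the law of $W_\gamma$ for every $n$. It is therefore enough to show that $\sup_{[0,1]}|X^{(n)}-W^{(n)}|\to0$ in probability.

Let $t\in[0,1]$ and choose an integer $0\leq k<n$ with $k\leq nt\leq k+1$. The number $X_{nt}$ lies between $B_{T_k}$ and $B_{T_{k+1}}$, so it equals $B_s$ for some $s\in[T_k,T_{k+1}]$. By \eqref{clock} and the monotonicity of $A$,
\[
X^{(n)}(t)=W^{(n)}\Big(\frac{A(s)}n\Big)\qquad\text{and}\qquad\Big|\frac{A(s)}n-t\Big|\leq\varepsilon_n+\frac1n.
\]
Consequently, for $\eta>0$ and $0<\delta<1$,
\[
\PP\Big[\sup_{[0,1]}|X^{(n)}-W^{(n)}|>\eta\Big]\leq\PP\Big[\varepsilon_n+\frac1n>\delta\Big]
+\PP\Big[\sup_{\substack{t,t'\in[0,2]\\|t-t'|\leq\delta}}|W(t)-W(t')|>\eta\Big].
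\]
The first term on the right tends to $0$ as $n\to+\infty$, by Proposition \ref{lln}. The second does not depend on $n$ and tends to $0$ with $\delta$, because $W$ is continuous. This proves (i).\qed

\subsection{The parameter in terms of renewal functions}\label{parameter}

Assertion (ii) expresses the fact that a stationary chain with kernel $\mathcal C$ has zero mean displacement.

For $y\leq-1$, let $N:=\min\{i: H_i\geq-y\}$. Then $1\leq N\leq|y|$, $\E[N]=\check h_a(y)$, and $\mathcal C(y,\cdot)$ is the law of $y+H_N$. By Wald's identity, this law has mean $y+m\check h_a(y)$. The case $y\geq1$ is symmetric, and $\mu_0$ is centered. Since $\check h_a$ vanishes for $y\geq0$ and $h'_d$ for $y\leq0$, we obtain
\begin{equation}\label{wald}
\sum_{z\in\mathbb Z}z\,\mathcal C(y,z)=y+m\check h_a(y)-m'h'_d(y),\qquad y\in\mathbb Z,
\end{equation}
together with $\ind_{\{y\neq0\}}\leq\check h_a(y)+h'_d(y)\leq|y|$.

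To integrate \eqref{wald} we need a first moment, which we get by a drift argument as in \cite{PP}. Let $V(y):=|y|$. By the elementary renewal theorem, $h_a(y)\sim y/m$ and $h'_d(y)\sim y/m'$ as $y\to+\infty$, so both sides of \eqref{wald} are $o(|y|)$. For $y\neq0$, all terms of the sum have the same sign, so its absolute value is $\mathcal CV(y)$. Hence $\mathcal CV\leq V/2+K$ for some constant $K$, and
\[
\mathcal C^kV\leq2^{-k}V+2K,\qquad k\geq0.
\]
In particular, the Ces\`aro averages of the measures $\mathcal C^k(0,\cdot)$ are tight, and any limit point is an invariant probability measure. If $\nu$ is any invariant probability measure and $L>0$, then
\[
\nu(V\wedge L)=\nu\big(\mathcal C^k(V\wedge L)\big)\leq\nu\big((2^{-k}V+2K)\wedge L\big).
\]
Letting $k\to+\infty$ and then $L\to+\infty$ gives $\nu(V)\leq2K$.

We may now integrate \eqref{wald} against $\nu$. Invariance gives $m\,\nu(\check h_a)=m'\nu(h'_d)$, that is,
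\[
\sigma\,c\,\nu(\check h_a)=\sigma'c'\nu(h'_d)<+\infty.
\]
This common value is positive: otherwise $\nu=\delta_0$, which is not invariant since $\mu_0\neq\delta_0$. Therefore
\[
\frac{c'\nu(h'_d)}{c\,\nu(\check h_a)+c'\nu(h'_d)}=\frac{1/\sigma'}{1/\sigma+1/\sigma'}=\gamma,
\]
which proves (ii).\qed

\medskip
\noindent{\bf Remark.} The strict inequalities in \eqref{renewal} cannot be replaced by weak ones. Take $\mu=\mu'=\frac14\delta_{-2}+\frac14\delta_0+\frac12\delta_1$, for which Donsker's theorem forces $\gamma=1/2$. Here $H_1=1$, and $H'_1$ is uniform on $\{-1,-2\}$, as one sees by stopping the martingale $(-1/2)^{X_k}$. It follows that $\nu=\frac18(\delta_{-2}+\delta_{-1}+4\delta_0+2\delta_1)$. With \eqref{renewal}, both $m\,\nu(\check h_a)$ and $m'\nu(h'_d)$ equal $3/8$. With weak inequalities they would equal $9/8$ and $21/16$, and the ratio in (ii) would be $7/13$.

\end{document}
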